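\documentclass[10pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\pa}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\re}{\mathbb R}
\newcommand{\En}{\mathcal E_\e}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\newenvironment{Proof}[1][Proof]{\par\smallskip\noindent{\it #1.}\ }{\hfill$\square$\par\medskip}

\title{Allen-Cahn Approximation of Mean Curvature Flow in Riemannian manifolds:\\ generic unit density and Brakke's equality}
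\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We show that, for generic initial hypersurfaces and in every dimension, the energy measures of the parabolic Allen-Cahn equation on a Riemannian manifold converge, through all singularities, to the area measure of the level set flow with multiplicity one. In a smooth monotone family of initial hypersurfaces there are at most countably many exceptions. For almost every member of the family the limit satisfies Brakke's inequality with equality, and is smooth outside a set of parabolic codimension at least two. The main tools are a non-collapsing estimate that needs no mean convexity, and a comparison between the dissipations of two ordered solutions.
\end{abstract}

\section{Introduction}
Let $M$ be a complete connected Riemannian manifold of dimension $N\ge2$, whose Ricci curvature is bounded from below. We study the limit as $\e\to0$ of the bounded solutions of
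\begin{equation}\label{AC}
\pa_tu^\e=\Delta u^\e-\frac1{\e^2}f(u^\e)\quad\text{in } M\times(0,\infty),\qquad u^\e(\cdot,0)=u_0^\e .
\end{equation}
The nonlinearity is that of Pisante and Punzo \cite{PP2}:
\[
\left\{\begin{array}{l}
(i)\ \ f=F',\ F\in C^\infty(\re) \text{ is even},\ F(\pm1)=0,\ F>0\text{ elsewhere};\\
(ii)\ f<0\text{ in }(0,1),\ f>0\text{ in }(1,\infty),\ f'(0)<0;\\
(iii)\ \inf_{[\alpha,\infty)}F''>0\text{ for some }\alpha\in(0,1).
\end{array}\right.\leqno(H_0)
\]
Integrals with no measure displayed are taken with respect to the volume $\mathcal V$, or to $d\mathcal V\,dt$. Set
\[
\En(u):=\int_M\frac\e2|\nabla u|^2+\frac{F(u)}\e,\qquad \sigma:=\int_{-1}^1\sqrt{2F},
\]
and let $\mu^\e_t$ be the measure whose density is the integrand of $\En(u^\e(\cdot,t))$. Given a bounded open set $E_0$ with smooth boundary and perimeter $P(E_0)$, we ask only that the data approximate it with no excess of energy:
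\[
\left\{\begin{array}{l}
(i)\ \ u_0^\e\text{ is continuous},\ u_0^\e+1\in H^1(M),\ \sup_\e\|u_0^\e\|_\infty<\infty;\\
(ii)\ u_0^\e\to2\chi_{E_0}-1\text{ in }L^1_{loc}(M)\ \text{ and }\ \En(u_0^\e)\to\sigma P(E_0).
\end{array}\right.\leqno(H_1)
\]
By standard semigroup theory $u^\e+1\in C([0,\infty);H^1)\cap C^1((0,\infty);L^2)$. The solutions are smooth for $t>0$, are uniformly bounded, obey the comparison principle, and satisfy
\begin{equation}\label{EI}
\En(u^\e(\cdot,t))+\int_0^t\!\!\int_M\e|\pa_tu^\e|^2=\En(u_0^\e).
\end{equation}
We shall also use the discrepancy bound \cite[Proposition 3.4]{PP1}: for uniformly bounded solutions and every compact $\mathcal K\subset M\times(0,\infty)$,
\begin{equation}\label{disc}
\limsup_{\e\to0}\ \sup_{\mathcal K}\Big(\frac\e2|\nabla u^\e|^2-\frac{F(u^\e)}\e\Big)\le0 .
\end{equation}

The main theorem of \cite{PP2}, which extends Ilmanen's Euclidean theorem \cite{I93}, states that a subsequence of $\mu_t^\e$ converges to a rectifiable flow satisfying Brakke's inequality \cite{Br}. Integrality, unit density and partial regularity are left open there. In $\re^N$, Tonegawa \cite{To} proved integrality, and Evans, Soner and Souganidis \cite{ESS} showed that the phases follow the level set flow. The limit is a $BV$ solution in a generalized sense that allows hidden multiplicity \cite{Ta}, and it agrees with the classical flow as long as the latter exists \cite{HL}. Past singularities, convergence to a $BV$ solution in the sense of Luckhaus and Sturzenhecker \cite{LuSt} was obtained by Laux and Simon \cite{LaSi} under the \emph{assumption} that the energies converge to the perimeter.

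Here we prove that this assumption holds generically. Genericity refers to an arbitrary family $E_0^s:=\{\vp_0>s\}$, $s\in I$, where
\[
\left\{\begin{array}{l}
(i)\ \ \vp_0\in C^\infty(M)\text{ and }I\text{ is an open interval};\\
(ii)\ \text{for }s\in I,\ \{\vp_0\ge s\}\text{ is compact and }\nabla\vp_0\neq0\text{ on }\{\vp_0=s\}.
\end{array}\right.\leqno(H_2)
\]
The parallel sets of a smooth bounded domain form such a family. Let $E_t$ be the level set evolution of $E_0=E_0^s$ and let $\omega_t:=\mathcal H^{N-1}\lfloor\pa^*E_t$. Theorem \ref{main} shows first that for \emph{all but countably many} $s$, and for all data satisfying $(H_1)$,
\begin{equation}\label{conv}
\mu^\e_t\to\sigma\,\omega_t\qquad\text{and}\qquad\mu_t^\e(M)\to\sigma P(E_t)\qquad\text{as }\e\to0,
\end{equation}
outside a countable set of times. No subsequence is taken, and the exceptional sets do not depend on the data. Secondly, for \emph{almost every} $s$ the convergence holds at every time, and Brakke's inequality becomes the identity
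\begin{equation}\label{BE}
\int_M\zeta\,d\omega_t\Big|_{t=t_1}^{t=t_2}=\int_{t_1}^{t_2}\!\!\int_M\big\{\pa_t\zeta-\zeta|\vec H|^2+\ip{\nabla\zeta}{\vec H}\big\}\,d\omega_t\,dt
\end{equation}
for all $0\le t_1<t_2$ and $\zeta\in C_c^1(M\times[0,\infty))$. Thirdly, for almost every $s$ the singular set has parabolic Hausdorff dimension at most $N-1$, while the flow itself has dimension $N+1$. Strictly mean convex data always satisfy \eqref{conv} and \eqref{BE} (Corollary \ref{mc}).

The last two assertions of the theorem appear to be new also as statements about level set flow in $\re^N$. Evans and Spruck \cite{ES} (see also \cite{I94}) proved that almost every level is a unit density Brakke flow, and hence is smooth almost everywhere. Ullrich and Laux \cite{UL} proved that almost every level is a $BV$ solution. Both works obtain the energy \emph{inequality}, and neither concerns \eqref{AC}. Equality is conjectured for all nonfattening flows (see \cite{Pa}). It was proved by Metzger and Schulze \cite{MS} for mean convex flows, and by Payne \cite{Pa} under assumptions on the singularities. In $\re^3$ much finer information on outermost flows follows from the multiplicity one theorem of Bamler and Kleiner \cite{BK}.

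The proof starts from the level set function $\vp$. Along the flow, $1/|\nabla\vp|$ is formally a positive solution of the linearized equation. It can therefore replace the mean curvature in Andrews' non-collapsing argument \cite{An,ALM} (see \cite{Bre} for a Riemannian version), and we find that the level sets have tangent balls of radius $c|\nabla\vp|$ on both sides (Section \ref{s3}). As a consequence, nonlocal mean curvatures are bounded by $C/|\nabla\vp|$ at all scales. On the other hand, an estimate of Evans and Spruck \cite{ES} shows that $\pa_t\vp/|\nabla\vp|$ is integrable. The two bounds are dual to each other, and together they give the chain rule for the perimeter (Section \ref{s4}). The logarithm of $1/|\nabla\vp|$ controls the singular set (Section \ref{s5}); a logarithmic separation function plays a related role in \cite{BK}.

Once the limit loses no area, a lower bound for the dissipation in the manner of Mugnai and R\"oger \cite{MR} (Section \ref{s6}) forces the energies to converge, as in the scheme of Sandier and Serfaty \cite{SS}. To pass from almost every level to all but countably many, we show that the outward and inward parts of the dissipation are each almost monotone in $s$ (Section \ref{s7}).

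Some exceptional levels cannot be avoided, since fattening destroys uniqueness of the limit. We do not know whether unit density alone holds for every smooth $E_0$, and we do not settle the conjecture for every nonfattening flow; see Remark \ref{last}.

\section{Mathematical background: perimeter, recovery sequences, weak set flows, level set function}\label{s2}
For a set $G$ of finite perimeter, $\nu$ is the outer normal, so that $D\chi_G=-\nu\,\mathcal H^{N-1}\lfloor\pa^*G$. For a family $\{E_t\}$ we write $E$ for its track in space-time and $d\omega:=d\omega_t\,dt$. A function $V\in L^2(\omega)$ is the \emph{normal velocity} if $\pa_t\chi_E=V\omega$ in $M\times(0,\infty)$. The \emph{mean curvature} is defined by
\[
\int_M(\mathrm{Id}-\nu\otimes\nu):DX\,d\omega_t=-\int_M\ip{\vec H}X\,d\omega_t\qquad\text{for all }X\in C^1_c(TM).
\]

We recall the theorem of Modica and Mortola \cite{Mo}. A uniformly bounded family $y^\e$ of bounded energy has a subsequence converging in $L^1_{loc}$ to some $2\chi_G-1$, and every limit of its energy measures is at least $\sigma|D\chi_G|$. If $y^\e+1\in H^1$ and $\En(y^\e)\to\sigma P(G)$, we call $y^\e$ a \emph{recovery sequence} for $G$. Every bounded set of finite perimeter has a recovery sequence made of Lipschitz functions. We shall use the identity
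\begin{equation}\label{lat}
\En(y\wedge\tilde y)+\En(y\vee\tilde y)=\En(y)+\En(\tilde y).
\end{equation}
Combined with the lower bound just recalled, it gives the following.

\begin{lemma}\label{lattice}
If $y^\e$, $\tilde y^\e$ are recovery sequences for $G\subset\tilde G$, then $y^\e\wedge\tilde y^\e$ and $y^\e\vee\tilde y^\e$ are recovery sequences for $G$ and $\tilde G$, respectively.
\end{lemma}

A \emph{strong barrier} is a smooth family of compact regions $K(t)$, $t\in[a,b]$, whose signed distance $r$, positive inside, satisfies $\pa_tr<\Delta r$ on $\pa K(t)$. Small geodesic balls that shrink fast enough are examples. A closed set $Z\subset M\times[0,\infty)$ is a \emph{weak set flow} if every strong barrier disjoint from $Z$ at time $a$ is disjoint from $Z$ at all times in $[a,b)$. This is a local notion, and the following facts hold \cite[Sections 3, 6--8]{HW}.
\begin{itemize}
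\item Weak set flows starting in a given compact set remain in a fixed compact set during any bounded time interval.
\item Two initially disjoint weak set flows, one of which starts compact, remain disjoint.
\item There is a biggest weak set flow starting from a compact set, called its \emph{level set flow}.
\end{itemize}
We denote by $\widehat E_t$ the level set flow of $\overline{E_0}$, and by $E_t\subset\widehat E_t$ the union of the level set flows of the compact subsets of $E_0$. We say that $E_0$ is \emph{lossless} if $\{E_t\}$ has a normal velocity $V$ and
\begin{equation}\label{LL}
\mathcal V(\widehat E_t\setminus E_t)=0,\qquad P(E_t)+\int_0^t\!\!\int_MV^2\,d\omega=P(E_0)\qquad\text{for every }t\ge0 .
\end{equation}

In Sections \ref{s3}--\ref{s5} we fix $T>0$ and a compact interval $J\subset I$, and we consider $t\le T$ and $s$ in the interior of $J$. Countably many such choices cover all times and levels. The flows of the sets $E_0^s$ stay in a compact set. By doubling a neighborhood of it, we may assume in those sections that \emph{$M$ is closed}. By modifying $\vp_0$ away from $\vp_0^{-1}(J)$, we may also assume that \emph{$\vp_0$ is a Morse function}. Let $\vp$ be the unique viscosity solution of $\pa_t\vp=|\nabla\vp|\di(\nabla\vp/|\nabla\vp|)$ with datum $\vp_0$. Then \cite{I92,HW}
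\[
E_t^s=\{\vp(\cdot,t)>s\},\qquad\widehat E_t^s=\{\vp(\cdot,t)\ge s\}.
\]

\section{Non-Collapsing Lemma}\label{s3}
In this section we find tangent balls of radius comparable to $|\nabla\vp|$. We work with the usual approximation: for $0<\ka<1$,
\[
\pa_t\vp^\ka=W H^\ka,\qquad W:=\sqrt{\ka^2+|\nabla\vp^\ka|^2},\qquad H^\ka:=\di n^\ka,\qquad n^\ka:=\frac{\nabla\vp^\ka}W,
\]
with $\vp^\ka(\cdot,0)=\vp_0$. The graph $\Sigma_t$ of $\vp^\ka/\ka$ is a smooth mean curvature flow in $\overline M:=M\times\re$, with unit normal $\pm(-\nabla\vp^\ka,\ka)/W$. Let $A$ be its shape operator, and let $\Box:=\pa_t-\Delta_{\Sigma_t}$, the time derivative being taken along the normal motion. Vertical translations are isometries, so $v:=1/W$ satisfies
\begin{equation}\label{jac}
\Box v=(|A|^2+\Ric(\nu,\nu))\,v .
\end{equation}
Constants are independent of $\ka$.

\begin{lemma}\label{basic}
On $[0,T]$ we have $1+|A|\le Cv$, $\ W+|\pa_t\vp^\ka|\le C$, and $\int_M|H^\ka|\le C$.
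\end{lemma}
\begin{Proof}
By \cite{Hu86}, $\Box|A|^2\le-2|\nabla A|^2+2|A|^4+C(1+|A|^2)$. Hence $b:=(1+|A|^2)^{1/2}$ satisfies $\Box b\le(|A|^2+C)b$. At $t=0$ we have $|A|\le|\Hess\vp_0|\,v$ and $W\le C$. The maximum principle for $b/v$ and \eqref{jac} give $b\le Cv$. The second bound follows, since $|H^\ka|\le\sqrt N|A|$.

The third bound is that of \cite{ES}. We have $\pa_tH^\ka=\di(\mathsf a\nabla\pa_t\vp^\ka)$ with $\mathsf a:=(\mathrm{Id}-n^\ka\otimes n^\ka)/W\ge0$. Multiply by a smooth increasing approximation of $\sign(\pa_t\vp^\ka)=\sign H^\ka$ and integrate by parts. It follows that $\int_M|H^\ka|$ is nonincreasing. Initially $|H^\ka|\le C/|\nabla\vp_0|$, which is integrable because $\vp_0$ is Morse and $N\ge2$.
\end{Proof}

These bounds give existence of $\vp^\ka$ up to time $T$. By stability and uniqueness of viscosity solutions, $\vp^\ka\to\vp$ uniformly, and $\vp$ is Lipschitz. From now on $M$ is isometrically embedded in $\re^L$, and $\overline M\subset\re^{L+1}$.

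\begin{lemma}[Non-Collapsing Lemma]\label{NC}
There is $\Lambda>0$, independent of $\ka$, such that $\psi:=\Lambda e^{\Lambda t}v$ satisfies $\psi\ge1$, $\ \Lambda+\Ric(\nu,\nu)\ge0$, and
\[
|\ip{y-x}{\nu(x)}|\le\frac{\psi(x)}2|y-x|^2\qquad\text{for all }x,y\in\Sigma_t,\ t\le T.
\]
\end{lemma}
\begin{Proof}
{\it Step} 1. By Lemma \ref{basic}, $\psi\ge\Lambda(1+|A|)/C$. Taking $\Lambda$ large, we may assume that $\psi\ge2|A|$ and that $\psi$ is as large as we wish. The constants below do not depend on $\Lambda$. For either choice of $\nu$ put
\[
Z(x,y,t):=\frac{\psi(x)}2|\xi|^2+\ip\xi{\nu(x)},\qquad\xi:=y-x .
\]
Since $\psi>|A|$, we have $Z>0$ for $0<|\xi|<\delta(\ka)$ and $t\le T$. At $t=0$, if $x,y$ lie above $p,q\in M$, then
\[
|\ip\xi\nu|=v\,|\vp_0(q)-\vp_0(p)-\ip{\nabla\vp_0(p)}{q-p}|\le Cv|\xi|^2 .
\]
So $Z>0$ off the diagonal at $t=0$. Suppose that there is a first time $t>0$ at which $Z(x,y,t)=0$ for some $x\ne y$.

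{\it Step} 2. Let $d:=|\xi|$ and $w:=\xi/d$, and let $a$ be the projection of $w$ onto $T_x\Sigma_t$. We have $\ip w\nu=-\psi d/2$, so $d\le2/\psi$ is small. The component of $w$ normal to $\overline M$, at $x$ or at $y$, is $O(d)$. Hence $1\le C(|a|^2+\psi^2d^2)$, and therefore
\begin{equation}\label{dsmall}
d\le C(d|a|^2+\psi d^2).
\end{equation}
Let $e_1,\dots,e_N$ be an orthonormal basis of $T_x\Sigma_t$, let $a_i:=\ip a{e_i}$, and let $\II$ be the second fundamental form of $\overline M$. The flow equation and the Codazzi equation give
\begin{equation}\label{evol}
\Box x=\beta,\qquad\pa_{e_i}\nu=Ae_i+\II(e_i,\nu),\qquad\Box\nu=|A|^2\nu+O(1)+\beta',
\end{equation}
where $\beta=-\sum_i\II(e_i,e_i)$ and $\beta'$ are normal to $\overline M$, and $|\beta'|\le C(1+|A|)$. The condition $\nabla_xZ=0$ reads
\begin{equation}\label{first}
d\,\nabla\psi=2(\psi a-Aa)+O(d).
\end{equation}

Let $R$ be the reflection in $w^\perp$. Then $R\nu=\nu+\psi\xi$, so $\nabla_yZ=0$ means $R\nu\perp T_y\Sigma_t$. Thus the unit vectors of $R(T_y\Sigma_t)$ are orthogonal to $\nu(x)$ and lie within $O(d)$ of $T_x\overline M$. It follows that $R(T_y\Sigma_t)$ is the graph over $T_x\Sigma_t$ of a linear map $G$ with $|G|\le Cd$. The vectors $f_i:=R(1+G)(1+G^*G)^{-1/2}e_i$ form an orthonormal basis of $T_y\Sigma_t$, and
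\begin{equation}\label{frame}
f_i-e_i=-2a_iw+g_i,\qquad|g_i|\le Cd,\qquad|\ip{g_i}{e_j}|\le C(d^2+d|a|).
\end{equation}

{\it Step} 3. Let $\mathcal LZ$ be $\pa_tZ$ minus the sum over $i$ of the second derivatives of $Z$ along the pairs of geodesics of $\Sigma_t$ with velocities $(e_i,f_i)$. By the choice of $(x,y,t)$ we have $\mathcal LZ\le0$. On the other hand,
\[
\begin{split}
\mathcal LZ={}&\frac{d^2}2\Box\psi+\ip{\psi\xi+\nu}{\beta(y)-\beta(x)}+\ip\xi{\Box\nu}-\psi\sum_i|f_i-e_i|^2\\
&-2\sum_i\pa_{e_i}\psi\,\ip\xi{f_i-e_i}-2\sum_i\ip{f_i-e_i}{\pa_{e_i}\nu}.
\end{split}
\]
We use \eqref{evol}--\eqref{frame} and $|A|\le\psi$. Up to errors $O(d+\psi d^2+\psi d|a|)$, the terms after the first are, in order,
\[
0,\qquad-\tfrac12\psi d^2|A|^2,\qquad-4\psi|a|^2,\qquad8\big(\psi|a|^2-\ip{Aa}a\big),\qquad4\ip{Aa}a .
\]
By \eqref{jac} and $|A|\le\psi/2$,
\[
\mathcal LZ\ge\frac{\Lambda-C}2\psi d^2+2\psi|a|^2-C(d+\psi d^2+\psi d|a|).
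\]
Since $d$ is small, \eqref{dsmall} and Young's inequality give $\mathcal LZ\ge(\Lambda/2-C)\psi d^2$. This is positive for $\Lambda$ large, a contradiction.
\end{Proof}

\begin{corollary}\label{balls}
There is $C_0$ with the following property. If $\vp(\cdot,t)$ is differentiable at $p$, and $\theta\in T_pM$ satisfies $|\ip{\nabla\vp}\theta|>C_0|\theta|^2$, then $\vp(\exp_p\theta,t)-\vp(p,t)$ is zero or has the sign of $\ip{\nabla\vp}\theta$.
\end{corollary}
\begin{Proof}
If $q=\exp_p\theta$ and $\vp^\ka(q)=\vp^\ka(p)$, Lemma \ref{NC} gives $|\ip{\nabla\vp^\ka(p)}{q-p}|\le C|q-p|^2$. Hence $|\ip{\nabla\vp^\ka(p)}\theta|\le C_0|\theta|^2$. The opposite strict inequality is preserved when $\theta$ is shortened, so continuity along $\tau\mapsto\exp_p\tau\theta$ proves the assertion for $\vp^\ka$. Now touch $\vp(\cdot,t)$ strictly from above at $p$ by a $C^1$ function. By uniform convergence there are $p_\ka\to p$ with $\nabla\vp^\ka(p_\ka)\to\nabla\vp(p)$, and we pass to the limit.
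\end{Proof}

\section{Absence of mass drop}\label{s4}
The aim of this section is the following result.

\begin{proposition}\label{nodrop}
For all but countably many $s\in I$, we have $\mathcal V(\widehat E^s_t\setminus E^s_t)=0$ for every $t$. For almost every $s\in I$, the set $E_0^s$ is lossless.
\end{proposition}

Put $n:=\nabla\vp/|\nabla\vp|$ and $V:=\pa_t\vp/|\nabla\vp|$, both being zero where $\nabla\vp=0$. Double integrals are over $M\times(0,T)$. For a smooth vector field $X(x,t)$ with compact support in $M\times(0,T)$, let $\Psi_\tau$ be its flow at fixed $t$, and set
\[
\ell(\tau):=\iint|\nabla(\vp\circ\Psi_\tau)| .
\]
A change of variables shows that $\ell$ is smooth, with $\ell'(0)=-\iint(\mathrm{Id}-n\otimes n):DX\,|\nabla\vp|$. Step 1 of the next proof follows \cite{ES}.

\begin{lemma}\label{L1}
We have $\pa_t\vp=V|\nabla\vp|$ a.e., $\ \ell'(0)=-\iint\pa_t\vp\,\ip nX$, and $\iint|V|<\infty$.
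\end{lemma}
\begin{Proof}
{\it Step} 1. Along a subsequence, $n^\ka\to\bar n$ weakly-$*$ with $|\bar n|\le1$, and $H^\ka$ converges to the finite measure $m=\di\bar n$. Since $W\le\ip{n^\ka}{\nabla\vp^\ka}+\ka$,
\[
\iint W\le\iint\ip{n^\ka}{\nabla\vp}-\iint H^\ka(\vp^\ka-\vp)+C\ka\ \longrightarrow\ \iint\ip{\bar n}{\nabla\vp}\le\iint|\nabla\vp| .
\]
By lower semicontinuity on each measurable set, $W\to|\nabla\vp|$ weakly-$*$ in $L^\infty$, and $\ip{\bar n}{\nabla\vp}=|\nabla\vp|$. Therefore $n^\ka\to n$ in $L^2(\{\nabla\vp\neq0\})$, and $W\to0$ in $L^1(\{\nabla\vp=0\})$. Moreover $|\pa_t\vp^\ka|\le C(W|H^\ka|)^{1/2}$, so $\pa_t\vp^\ka\to0$ in $L^1(\{\nabla\vp=0\})$. This proves the first assertion. The second follows by passing to the limit in
\[
\iint(\mathrm{Id}-n^\ka\otimes n^\ka):DX\;W=\iint\pa_t\vp^\ka\ip{n^\ka}X .
\]

{\it Step} 2. Since $|\bar n|\le1$ and $\ip{\bar n}{\nabla\vp}=|\nabla\vp|$,
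\[
\ell(\tau)-\ell(0)\ge\iint\ip{\bar n}{\nabla(\vp\circ\Psi_\tau-\vp)}=-\int(\vp\circ\Psi_\tau-\vp)\,dm .
\]
Let $m^a$ be the density of $m$ and $m^s$ its singular part. Dividing by $\tau$ and letting $\tau\downarrow0$, we get
\[
\iint\pa_t\vp\,\ip nX\le\iint|\nabla\vp||X||m^a|+C\int|X|\,d|m^s| .
\]
As $X$ is arbitrary, $|\pa_t\vp|\le|\nabla\vp||m^a|$ a.e. Thus $|V|\le|m^a|\in L^1$.
\end{Proof}

Fix $0\le\varrho\in C_c^\infty(-1,1)$ with $\int_{\re^N}\varrho(|\theta|^2)|\theta_1|\,d\theta=1$. For small $h>0$ define
\[
k_h(x,y):=h^{-N-1}\varrho\Big(\frac{d(x,y)^2}{h^2}\Big),\qquad P_h(w):=\int_M\!\int_Mk_h(x,y)|w(x)-w(y)| .
\]
As in the Euclidean case \cite{Da}, $P_h(w)\to|Dw|(M)\in[0,\infty]$ for every $w\in L^1(M)$. Indeed, consider the integral of $r^{-1}|w(\exp_xr\theta)-w(x)|$ over the unit tangent bundle. It is at most $|Dw|(M)\int_{S^{N-1}}|\theta_1|$, because the geodesic flow preserves the Liouville measure. It tends to this value as $r\to0$, by lower semicontinuity. It remains to use polar coordinates.

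The corresponding nonlocal mean curvature is
\[
H_h(x,t):=2\int_Mk_h(x,y)\sign\big(\vp(x,t)-\vp(y,t)\big)\,d\mathcal V(y).
\]

\begin{lemma}\label{nonlocal}
We have $|H_h||\nabla\vp|\le C$ a.e., and $H_h\nabla\vp\to-\pa_t\vp\;n$ weakly-$*$ in $L^\infty$ as $h\to0$.
\end{lemma}
\begin{Proof}
Fix $t$. Only countably many level sets of $\vp(\cdot,t)$ have positive volume, and $\nabla\vp=0$ a.e.\ on them. So it suffices to consider a point of differentiability $x$ with $\nabla\vp\ne0$, whose level set is negligible. In normal coordinates $\theta$ at $x$, the volume density is $1+O(h^2)$ on the support of $k_h(x,\cdot)$. By Corollary \ref{balls}, the signs at $\theta$ and $-\theta$ cancel for a.e.\ $\theta$ outside the slab $\{|\ip{\nabla\vp}\theta|\le C_0h^2\}$. The part of this slab in $\{|\theta|<h\}$ has volume at most $Ch^{N+1}/|\nabla\vp|$. Hence $|H_h|\le C/|\nabla\vp|+Ch$.

Now let $\ell_h(\tau):=\int_0^TP_h(\vp\circ\Psi_\tau)\,dt$. Then $\ell_h\to\ell$ pointwise. The chain rule for Lipschitz functions on $M\times M$ and the symmetry of $k_h$ give $\ell_h'(0)=\iint H_h\ip{\nabla\vp}X$. After a change of variables, $\tau$ appears in $\ell_h$ only through the Jacobians and through $k_h(\Psi_{-\tau}x,\Psi_{-\tau}y)$. The $\tau$-derivatives of $d(\Psi_{-\tau}x,\Psi_{-\tau}y)^2$ are $O(d(x,y)^2)$, and $\vp$ is Lipschitz. So $|\ell_h''|\le C(X)$ for $|\tau|\le1$, uniformly in $h$. It follows that $\ell_h'(0)\to\ell'(0)$, and Lemma \ref{L1} identifies the limit.
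\end{Proof}

\begin{Proof}[Proof of Proposition \ref{nodrop}]
{\it Step} 1. Let $\Theta$ be smooth with $\eta:=\Theta'>0$. The layer cake formula gives $P_h(\Theta(\vp))=\int\eta(s)P_h(\chi_{E^s_t})\,ds$. Differentiating in time, we find
\begin{equation}\label{Ph}
\int\eta(s)P_h(\chi_{E^s_t})\,ds\,\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_M\eta(\vp)H_h\,\pa_t\vp=\int_{t_1}^{t_2}\!\!\int_M\ip{H_h\nabla\vp}{\eta(\vp)Vn}.
\end{equation}
By linearity \eqref{Ph} holds for every smooth $\eta$. The field $\eta(\vp)Vn$ is integrable by Lemma \ref{L1}. So Lemma \ref{nonlocal} lets us send $h\to0$:
\begin{equation}\label{chain}
\int_M\eta(\vp)|\nabla\vp|\,\Big|_{t_1}^{t_2}=-\int_{t_1}^{t_2}\!\!\int_M\eta(\vp)V^2|\nabla\vp| .
\end{equation}

{\it Step} 2. Let $\eta=\Theta'\ge0$ be supported in $J$, with $\int\eta=1$. By \eqref{chain} and the Cauchy-Schwarz inequality,
\[
\int_M|\Theta(\vp(\cdot,t_2))-\Theta(\vp(\cdot,t_1))|\le\int_{t_1}^{t_2}\!\!\int_M\eta(\vp)|V||\nabla\vp|\le|t_2-t_1|^{1/2}\sup_{s\in J}P(E_0^s).
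\]
Let $\Theta$ tend to $\chi_{(s,\infty)}$ and to $\chi_{[s,\infty)}$. We see that $E_t^s$ and $\widehat E_t^s$ are continuous in $t$ with values in $L^1$, for every $s$. For each rational $t$, only countably many of the disjoint sets $\{\vp(\cdot,t)=s\}$ have positive volume. This proves the first assertion.

{\it Step} 3. Apply the coarea formula to $\pa_t\Theta(\vp)=\eta(\vp)V|\nabla\vp|$ and to \eqref{chain}. For a.e.\ $s$ we obtain that $V$ is the normal velocity of $E^s$, and that the identity in \eqref{LL} holds for all rational $t$. It remains to show that $t\mapsto P(E_t^s)$ is continuous.

Let $g^s(t):=\int|V|/|\nabla\vp|\,d\omega_t^s$. Then $\int\!\int_0^Tg^s\,dt\,ds=\iint|V|<\infty$, so $g^s\in L^1(0,T)$ for a.e.\ $s$. By \eqref{Ph} and the bound in Lemma \ref{nonlocal}, for a.e.\ $s$ and all rational $h,t_1,t_2$,
\[
|P_h(\chi_{E^s_{t_2}})-P_h(\chi_{E^s_{t_1}})|\le C\int_{t_1}^{t_2}g^s\,dt .
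\]
By Step 2 this extends to all $t_1,t_2$. Letting $h\to0$ completes the proof.
\end{Proof}

\section{Size of the singular set}\label{s5}
Call a point of space-time \emph{regular} if near it $E^s$ agrees, up to a null set, with a region whose boundary is empty or is a smooth mean curvature flow. The remaining points form the closed \emph{singular set}. Its dimension is measured with the parabolic distance $d(p,q)+|t-t'|^{1/2}$.

\begin{proposition}\label{sing}
For almost every $s\in I$, the singular set of $E^s$ has parabolic Hausdorff dimension at most $N-1$.
\end{proposition}
\begin{Proof}
Translate the graphs vertically, so that $\Sigma_t=\{(p,z):\vp^\ka(p,t)-s=\ka z\}$, and let $\lambda_t$ be their area measures. We may assume that $\mathcal V(\widehat E^s_t\setminus E^s_t)=0$ for all $t$. Fix $\gamma\in(0,1)$. With $\psi$ as in Lemma \ref{NC}, put $l:=\log\psi\ge0$. By \eqref{jac},
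\begin{equation}\label{logpsi}
\Box l=|A|^2+|\nabla l|^2+c,\qquad0\le c\le C.
\end{equation}

{\it Step} 1. Let $\varpi(z):=1/\cosh z$. Since $|\pa_tz|=|\Delta z|\le|H^\ka|$ on $\Sigma_t$, every smooth $g\ge0$ satisfies
\[
\frac d{dt}\int g\varpi\,d\lambda_t\le\int(\Box g+2g)\varpi\,d\lambda_t .
\]
We have $\int\varpi\,d\lambda_0\le C$, because $s$ is a regular value of $\vp_0$. Take $g=\psi^{-\gamma}$, for which $\Box g\le-\gamma\psi^{-\gamma}(|A|^2+|\nabla l|^2)$. Then
\[
\int_0^T\!\!\int\psi^{-\gamma}(|A|^2+|\nabla l|^2)\,\varpi\,d\lambda_t\,dt\le C/\gamma .
\]
Next, $v\,d\lambda_t=\ka^{-1}d\mathcal V$, so the integral over $s\in\re$ of $\int v\varpi\,d\lambda_t$ equals $\pi\mathcal V(M)$. By Fatou's lemma, for a.e.\ $s$ there is a sequence $\ka\to0$ along which $\int_0^T\!\int\psi\varpi\,d\lambda_t\,dt$ is bounded. Fix such an $s$. Along a subsequence, the projections to $M\times[0,T]$ of the measures
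\[
\big\{\psi+\psi^{-\gamma}(|A|^2+|\nabla l|^2)\big\}\,\varpi\,d\lambda_t\,dt
\]
converge to a finite measure $\mathfrak m$. By the usual covering argument, outside a set of parabolic dimension at most $N-1+2\gamma$ the points $(p_0,t_0)$ satisfy
\begin{equation}\label{riesz}
\int\big(|p-p_0|+|t-t_0|^{1/2}\big)^{-(N-1+2\gamma)}\,d\mathfrak m(p,t)<\infty .
\end{equation}
As $\gamma$ is arbitrary, it suffices to show that every such point with $0<t_0<T$ is regular.

{\it Step} 2. Let $\tau:=t_0-t$ and $x_0:=(p_0,z_0)$ with $|z_0|\le1$, and set $\rho:=(4\pi\tau)^{-N/2}e^{-|x-x_0|^2/4\tau}$. In $\re^{L+1}$ the velocity of $\Sigma_t$ differs from its mean curvature by the bounded vector $\beta$. So Huisken's formula \cite{Hu90} gives, for $g\ge0$,
\begin{equation}\label{huis}
\frac d{dt}\int g\rho\,d\lambda_t\le\int(\Box g+Cg)\rho\,d\lambda_t .
\end{equation}
The hypersurface $\Sigma_0$ is uniformly smooth in $\{|z|\le1/(C\ka)\}$, and its total area is $O(1/\ka)$. Taking $g=1$, we see that all these Gaussian integrals are uniformly bounded. Comparison with the kernel centered at time $t_0+\tau$ shows that the part of $\int\rho\,d\lambda_t$ outside $B_{R\sqrt\tau}(x_0)$ is at most $Ce^{-R^2/8}$.

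For $\tau\le1$ choose
\[
g:=\log\frac{2\psi}{1+\tau\psi},\qquad\text{so that}\qquad0\le g\le\log\frac2\tau .
\]
By \eqref{logpsi},
\[
\Box g\le\frac{|A|^2+2|\nabla l|^2+c}{1+\tau\psi}+\psi\le C\tau^{-\gamma}\big\{\psi+\psi^{-\gamma}(|A|^2+|\nabla l|^2)\big\}.
\]
Moreover $\bar\rho:=\int_{-1}^1\rho\,dz_0\le C\tau^{-(N-1)/2}e^{-|p-p_0|^2/4\tau}\varpi(z)$. Integrate \eqref{huis} in $z_0$, and in time starting from $\tau=\min\{1,t_0\}$. By \eqref{riesz},
\[
\limsup_{\ka\to0}\int g\bar\rho\,d\lambda_{t_0-\tau}\le C_*,
\]
with $C_*$ independent of $\tau$. Where $\psi\ge\tau^{-1/4}$ we have $g\ge\frac14|\log\tau|$. Hence, for each small $\tau$ and all small $\ka$, there is $z_0\in[-1,1]$ such that
\begin{equation}\label{bad}
\int_{\{\psi\ge\tau^{-1/4}\}}\rho\,d\lambda_{t_0-\tau}\le\frac{C}{|\log\tau|}.
\end{equation}

{\it Step} 3. Fix $R$, and let $\mathcal S$ be the set of points of $\Sigma_{t_0-\tau}\cap B_{R\sqrt\tau}(x_0)$ where $\psi<\tau^{-1/4}$. By Lemma \ref{NC}, at each $x\in\mathcal S$ the two tangent balls of radius $\tau^{1/4}$ miss $\Sigma_{t_0-\tau}$. After dilation by $\tau^{-1/2}$, the subgraph is therefore locally close, as $\tau\to0$, to the half-space determined by $x$ and $\nu(x)$. This holds for every $x\in\mathcal S$, so the oscillation of $\nu$ on $\mathcal S$ tends to zero with $\tau$, uniformly in $\ka$. Also $|\ip{y-x}{\nu(x)}|\le R\tau^{1/4}|y-x|$ for $x,y\in\mathcal S$. Thus $\mathcal S$ lies on a graph over an $N$-plane with Lipschitz constant $o(1)$, and $\int_{\mathcal S}\rho\,d\lambda_{t_0-\tau}\le1+o(1)$.

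Given $\delta>0$, take $R$ large and then $\tau$ small. With \eqref{bad} we get $\int\rho\,d\lambda_{t_0-\tau}\le1+\delta$ for all small $\ka$. By continuity in the center and \eqref{huis}, the Gaussian density ratios at all small scales are at most $1+2\delta$, in a neighborhood of $(x_0,t_0)$ whose size is independent of $\ka$. For $\delta$ small, White's local regularity theorem \cite{W05} states that such a bound implies uniform curvature bounds in a smaller neighborhood. So a subsequence of the flows converges there smoothly, with multiplicity at most one. The subgraphs $\{\vp^\ka-s>\ka z\}$ converge in $L^1_{loc}$ to $E_t^s\times\re$. Hence $(p_0,t_0)$ is regular.
\end{Proof}

\section{Limit measures and dissipation lower bound}\label{s6}
We now return to the original manifold and to \eqref{AC}, under $(H_0)$ and $(H_1)$. Let $e^\e$ be the density of $\mu_t^\e$ and let $j^\e:=-\e\pa_tu^\e\nabla u^\e$. The equation gives
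\begin{equation}\label{cons}
\pa_te^\e+\di j^\e=-\e|\pa_tu^\e|^2,\qquad j^\e=\di\big(e^\e\,\mathrm{Id}-\e\nabla u^\e\otimes\nabla u^\e\big).
\end{equation}
By \eqref{EI} and \eqref{cons}, $t\mapsto\mu_t^\e(\zeta)$ has uniformly bounded variation on bounded intervals, for each $\zeta\in C^1_c(M)$. So every sequence $\e\to0$ has a subsequence along which $\mu_t^\e\to\mu_t$ for every $t\ge0$. With $d\mu:=d\mu_t\,dt$, we may also assume that, as measures in space-time,
\[
\e|\pa_tu^\e|^2\to\mathcal D,\qquad j^\e\to j,\qquad\e\nabla u^\e\otimes\nabla u^\e\to Q\mu .
\]
Here $Q\ge0$, and $\tr Q\le1$ by \eqref{disc}. The Cauchy-Schwarz inequality then gives $j=\mathbf b\mu$ with $|\mathbf b|^2\mu\le\mathcal D$.

The functions $w^\e:=\int_{-1}^{u^\e}\sqrt{2F}$ satisfy $|\nabla w^\e|\le e^\e$ and $|\pa_tw^\e|^2\le2e^\e\,\e|\pa_tu^\e|^2$. So we may further assume that $u^\e\to2\chi_{G_t}-1$ in $L^1_{loc}$ for every $t$, where $G_t$ is $L^1$-continuous in $t$. Moreover
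\[
G_0=E_0,\qquad\mu_0=\sigma|D\chi_{E_0}|,\qquad\mu_t\ge\sigma|D\chi_{G_t}|,
\]
and $\pa_t\chi_G$ has a density in $L^2(\mu)$. The first lemma is a version of the inclusion in \cite{ESS,I94}.

\begin{lemma}\label{incl}
For every $t$ we have $E_t\subset G_t\subset\widehat E_t$, up to null sets.
\end{lemma}
\begin{Proof}
By \eqref{cons}, for $\zeta\ge0$ in $C^2_c$,
\[
\mu_t(\zeta)-\mu_a(\zeta)\le\int_a^t\!\!\int_M\big\{\pa_t\zeta-(\mathrm{Id}-Q):\Hess\zeta\big\}\,d\mu .
\]
Let $K(t)$ be a strong barrier with $K(a)\cap\supp\mu_a=\emptyset$. Extend its signed distance $r$ smoothly away from $\pa K(t)$, keeping it bounded away from zero there. Take $\zeta=(r+\delta)_+^3$ with $\delta$ small, so that $\mu_a(\zeta)=0$. Where $|r|<\delta$, the integrand equals
\[
3(r+\delta)^2(\pa_tr-\Delta r+Q:\Hess r)-6(r+\delta)\big(1-\ip{Q\nabla r}{\nabla r}\big).
\]
Since $\Hess r\,\nabla r=0$ and $\tr Q\le1$, we have $Q:\Hess r\le C(1-\ip{Q\nabla r}{\nabla r})$. So the integrand is nonpositive there. Where $r\ge\delta$ it is at most $C\zeta$. By Gronwall's lemma, $\mu_t$ vanishes on $\{r>-\delta\}$ for $t\in[a,b]$.

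Thus the closure $Z$ of $\bigcup_t\supp\mu_t\times\{t\}$ is a weak set flow. Using small balls as barriers, we see that its initial slice is $\pa E_0$. Outside $Z$ the function $\chi_G$ is locally constant. Hence $Z\cup\{\chi_G=1\}$ and $Z\cup\{\chi_G=0\}$ are weak set flows, starting from $\overline{E_0}$ and $M\setminus E_0$. The first is contained in $\widehat E_t$. The second avoids the level set flow of each compact subset of $E_0$.
\end{Proof}

In the rest of this section we assume that $\mathcal V(\widehat E_t\setminus E_t)=0$ for all $t$, so that $G_t=E_t$. The next bound does not require convergence of the energies; the argument follows an idea of \cite{MR}.

\begin{lemma}\label{diss}
If $\{E_t\}$ has a normal velocity $V$, then $\mathcal D\ge\sigma V^2\omega$.
\end{lemma}
\begin{Proof}
The space-time gradient of $\chi_E$ is $(-\nu,V)\omega$. So $E$ has locally finite perimeter, and $\omega=(1+V^2)^{-1/2}\mathcal H^N\lfloor\pa^*E$. Recall that $\mu\ge\sigma\omega$. By the differentiation theorem for measures, the following holds at $\omega$-a.e.\ point. The isotropic blow-ups of $\mu$ and $j$, normalized by $r^{-N}$, converge to $c\,\mathcal H^N\lfloor\Pi$ and $c\,\mathbf b\,\mathcal H^N\lfloor\Pi$, where $c>0$ and $\Pi=(-\nu,V)^\perp$. Furthermore $\mathcal D(B_r)=O(r^N)$.

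By \eqref{cons}, $\pa_t\mu+\di j=-\mathcal D$. Under the blow-up the right-hand side gains a factor $r$ and disappears. Hence $\mathcal H^N\lfloor\Pi$ is invariant in the direction $(\mathbf b,1)$, which means that $\ip{\mathbf b}\nu=V$. We conclude that $\mathcal D\ge|\mathbf b|^2\mu\ge\sigma V^2\omega$.
\end{Proof}

We split the dissipation into its outward and inward parts,
\[
D_\pm(u^\e;t):=\int_0^t\!\!\int_M\e(\pa_tu^\e)_\pm^2 .
\]
The consequences of energy convergence are known in $\re^N$ \cite{LaSi}. We include a short proof.

\begin{lemma}\label{BV}
Assume that $\mu_t^\e(M)\to\sigma P(E_t)$ for a.e.\ $t$. Then $\{E_t\}$ has a normal velocity $V$, $\ j=\sigma V\nu\,\omega$, and $\vec H=V\nu$ for a.e.\ $t$. Moreover, for every $t$,
\[
\liminf_{\e\to0}D_\pm(u^\e;t)\ge\sigma\int_0^t\!\!\int_MV_\pm^2\,d\omega .
\]
\end{lemma}
\begin{Proof}
We have $\mu=\sigma\omega$, so $V$ exists. Let $Y$ be a $C^1_c$ vector field with $|Y|\le1$, and put $r^\e:=\sqrt\e\,\nabla u^\e+\sqrt{2F(u^\e)/\e}\;Y$. Then $|r^\e|^2\le2e^\e+2\ip{\nabla w^\e}Y$, so
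\[
\limsup_{\e\to0}\int_0^T\!\!\int_M|r^\e|^2\le2\sigma\int_0^T\!\!\int_M(1-\ip\nu Y)\,d\omega .
\]
Now
\[
j^\e=\pa_tw^\e\,Y-\sqrt\e\,\pa_tu^\e\,r^\e,\qquad\e\nabla u^\e\otimes\nabla u^\e=-\nabla w^\e\otimes Y+\sqrt\e\,\nabla u^\e\otimes r^\e .
\]
Let $\e\to0$, and then $Y\to\nu$ in $L^2(\omega)$. We get $j=\sigma V\nu\,\omega$ and $Q=\nu\otimes\nu$. The second identity in \eqref{cons} gives $\vec H=V\nu$.

Since $\tr Q=1$, we have $2F(u^\e)/\e\to\sigma\omega$. For $0\le\zeta\in C^1_c(M\times(0,t))$,
\[
\e(\pa_tu^\e)_\pm^2\ge\pm2\zeta\,\pa_tw^\e-\zeta^2\,\frac{2F(u^\e)}\e .
\]
Integrate, let $\e\to0$, and take the supremum over $\zeta$.
\end{Proof}

\section{Comparison of dissipations}\label{s7}
This section shows that, of two ordered solutions with nearby data, the upper one dissipates more by moving up and the lower one dissipates more by moving down, up to a small error. The tool is an obstacle problem.

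\begin{lemma}\label{obst}
Fix $\e$, and let $u\le\tilde u$ be two solutions of \eqref{AC} with data satisfying $(H_1)(i)$. Set
\[
\mathcal M(t):=\inf\{\En(y):\ y+1\in H^1(M),\ u(\cdot,t)\le y\le\tilde u(\cdot,t)\}.
\]
Then $\mathcal M(0)\le\mathcal M(t)+D_-(u;t)+D_+(\tilde u;t)$.
\end{lemma}
\begin{Proof}
The function $F''$ is bounded on the range of the solutions. So, for $\tau>0$ and $g\in H^1$ such that $u(\tau)+g$ stays in a fixed bounded interval,
\begin{equation}\label{semic}
\En(u(\tau))-\En(u(\tau)+g)\le\int_M\e\,\pa_tu(\tau)\,g+C_\e\|g\|_{L^2}^2,
\end{equation}
and likewise for $\tilde u$. Let $0<\tau<\tau'$, and let $y$ be admissible at time $\tau'$. Then $y':=(y\vee u(\tau))\wedge\tilde u(\tau)$ is admissible at time $\tau$. Put $g:=(u(\tau)-y)_+$ and $\tilde g:=(y-\tilde u(\tau))_+$. Applying \eqref{lat} twice,
\[
\En(y')-\En(y)=\En(u(\tau))-\En(u(\tau)-g)+\En(\tilde u(\tau))-\En(\tilde u(\tau)+\tilde g).
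\]
We have $g\le(u(\tau')-u(\tau))_-$ and $\tilde g\le(\tilde u(\tau')-\tilde u(\tau))_+$. By \eqref{semic},
\[
\mathcal M(\tau)\le\mathcal M(\tau')+(\tau'-\tau)\int_M\e\big\{(\pa_tu(\tau))_-^2+(\pa_t\tilde u(\tau))_+^2\big\}+o(\tau'-\tau).
\]
The error is uniform on $[t_0,t]$ for $t_0>0$, because the solutions are $C^1$ there with values in $L^2$. Summing over fine partitions gives the assertion with $\mathcal M(t_0)$ in place of $\mathcal M(0)$. Finally, $\mathcal M(0)\le\liminf_{t_0\to0}\mathcal M(t_0)$ by weak compactness in $H^1$ and lower semicontinuity.
\end{Proof}

\begin{corollary}\label{comp}
Let $J\subset I$ be a compact interval and let $a<b$ belong to $J$. Let $u^\e\le\tilde u^\e$ be solutions whose data satisfy $(H_1)$ for $E_0^b$ and $E_0^a$, respectively. Fix $t$, and let $u^\e(\cdot,t)\le y^\e\le\tilde u^\e(\cdot,t)$ with $y^\e+1\in H^1$. Then, with $C=C(J)$ and for every $c\in[a,b]$,
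\begin{align}
\En(y^\e)&\ge\sigma P(E_0^c)-D_-(u^\e;t)-D_+(\tilde u^\e;t)-C(b-a)-o(1),\label{c0}\\
D_+(u^\e;t)&\le D_+(\tilde u^\e;t)+C(b-a)+o(1),\label{c1}\\
D_-(\tilde u^\e;t)&\le D_-(u^\e;t)+C(b-a)+o(1).\label{c2}
\end{align}
\end{corollary}
\begin{Proof}
Take $X\in C^1_c(TM)$ with $|X|\le1$ and $X=-\nabla\vp_0/|\nabla\vp_0|$ on $\vp_0^{-1}(J)$. If $E_0^b\subset G\subset E_0^a$, then
\[
P(G)\ge\int_G\di X\ge P(E_0^c)-C(b-a).
\]
By the Modica-Mortola theorem, $\mathcal M(0)\ge\sigma P(E_0^c)-C(b-a)-o(1)$. So \eqref{c0} follows from Lemma \ref{obst}. For \eqref{c1}, take $y^\e=u^\e(\cdot,t)$ and $c=b$, and use \eqref{EI}. For \eqref{c2}, take $y^\e=\tilde u^\e(\cdot,t)$ and $c=a$.
\end{Proof}

\section{Unit density and Brakke's equality for the limit measure}\label{s8}
We can now state and prove the main result.

\begin{theorem}\label{main}
Assume $(H_0)$ and $(H_2)$. There are a countable set $S\subset I$ and a Lebesgue null set $S'$ with $S\subset S'\subset I$, depending only on $M$ and $\vp_0$, with the following properties. Let $E_0=E_0^s$, and let $u^\e$ solve \eqref{AC} with any data satisfying $(H_1)$.
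\begin{itemize}
\item[$(a)$] If $s\notin S$, then $u^\e(\cdot,t)\to2\chi_{E_t}-1$ in $L^1_{loc}$ for every $t$. The convergence \eqref{conv} holds for all $t$ outside a countable set that does not depend on the data. The family $\{E_t\}$ has a normal velocity $V$, and $\vec H=V\nu$ for a.e.\ $t$.
\item[$(b)$] If $s\notin S'$, then \eqref{conv} holds for every $t\ge0$, $\ \e|\pa_tu^\e|^2\,d\mathcal V\,dt\to\sigma|\vec H|^2d\omega$ as Radon measures, and Brakke's equality \eqref{BE} holds.
\item[$(c)$] If $s\notin S'$, the limit flow is smooth outside a closed set of parabolic Hausdorff dimension at most $N-1$. In particular, for a.e.\ $t$ the singular set at time $t$ has dimension at most $N-3$, and is empty if $N=2$.
\end{itemize}
\end{theorem}

The link between Section \ref{s4} and the Allen-Cahn equation is the next criterion, which involves no genericity.

\begin{proposition}\label{crit}
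Assume $(H_0)$ and $(H_1)$, and let $E_0$ be lossless. Then the conclusions of $(a)$ and $(b)$ hold. Moreover, $D_\pm(u^\e;t)\to\sigma\int_0^t\int_MV_\pm^2\,d\omega$ for every $t$.
\end{proposition}

\subsection{Proof of Proposition \ref{crit}}
Take any subsequence as in Section \ref{s6}. By Lemma \ref{incl}, $G_t=E_t$. By Lemma \ref{diss}, for every $t$,
\[
\liminf_{\e\to0}\mu_t^\e(M)\ge\sigma P(E_t),\qquad\liminf_{\e\to0}\int_0^t\!\!\int_M\e|\pa_tu^\e|^2\ge\sigma\int_0^t\!\!\int_MV^2\,d\omega .
\]
By \eqref{EI}, the sum of the two quantities on the left tends to $\sigma P(E_0)$. By \eqref{LL}, this is also the sum of the right-hand sides. So both quantities converge to their lower bounds. Since $\mu_t\ge\sigma\omega_t$ and $\mathcal D\ge\sigma V^2\omega$, it follows that $\mu_t=\sigma\omega_t$ and $\mathcal D=\sigma V^2\omega$.

Lemma \ref{BV} now gives $\vec H=V\nu$ and $j=\sigma\vec H\omega$. It also gives lower bounds for $D_+$ and $D_-$, whose sum converges to the sum of those bounds; so each of them converges. Test the first identity in \eqref{cons} with $\zeta$ on $M\times[t_1,t_2]$ and let $\e\to0$. The limit measures do not charge time slices, so we obtain \eqref{BE}. All the limits are independent of the subsequence, and therefore the whole family converges. \hfill$\square$

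\subsection{Proof of Theorem \ref{main}}
Let $\mathcal G\subset I$ be the set of lossless levels. It has full measure by Proposition \ref{nodrop}. So $(b)$ follows from Proposition \ref{crit}, and $(c)$ follows from Proposition \ref{sing} and slicing in time. It remains to prove $(a)$.

\smallskip
{\it Step} 1. For $a\in\mathcal G$ let $d_\pm(a,t)$ be the integral of $V_\pm^2$ over the flow $E^a$ up to time $t$. Let $a<b$ belong to $\mathcal G\cap J$. By Lemma \ref{lattice} there are ordered data satisfying $(H_1)$ for $E_0^b\subset E_0^a$. Proposition \ref{crit}, \eqref{c1} and \eqref{c2} give
\[
d_+(b,t)\le d_+(a,t)+C(b-a),\qquad d_-(a,t)\le d_-(b,t)+C(b-a).
\]
So, for fixed $t$, the bounded functions $d_\pm(\cdot,t)$ on $\mathcal G\cap J$ are monotone up to a linear term. Hence the two-sided limits
\begin{equation}\label{dbar}
\bar d_\pm(s,t):=\lim_{\mathcal G\ni a\to s}d_\pm(a,t)
\end{equation}
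exist for all but countably many $s\in I$. Let $S$ consist of the levels for which \eqref{dbar} fails to exist at some rational $t$, together with the countably many levels excluded in the first assertion of Proposition \ref{nodrop}.

Fix $s\notin S$. The upper and lower limits in \eqref{dbar} are nondecreasing in $t$ and agree at rational times. So they agree outside a countable set of times. Fix $t$ outside this set, and put
\[
\Xi:=P(E_0^s)-\bar d_+(s,t)-\bar d_-(s,t).
\]
By Lemma \ref{incl}, $u^\e\to2\chi_{E^s}-1$ at every time. In particular $\liminf_\e\mu_t^\e(M)\ge\sigma P(E_t^s)$.

\smallskip
{\it Step} 2. We claim that $\limsup_\e\mu_t^\e(M)\le\sigma\Xi$. Take $a<s<b$ with $a,b\in\mathcal G$, and Lipschitz recovery sequences $q_a^\e$, $q_b^\e$ for $E_0^a$, $E_0^b$. Let $u_a^\e$ and $u_b^\e$ be the solutions with data $u_0^\e\vee q_a^\e$ and $u_0^\e\wedge q_b^\e$. Then $u_b^\e\le u^\e\le u_a^\e$. By Lemma \ref{lattice} these data satisfy $(H_1)$ for $E_0^a$ and $E_0^b$, so Proposition \ref{crit} applies to $u_a^\e$ and $u_b^\e$.

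Use \eqref{c1} for the pair $u_b^\e\le u^\e$, and \eqref{c2} for the pair $u^\e\le u_a^\e$. We find
\[
\liminf_{\e\to0}\big\{D_+(u^\e;t)+D_-(u^\e;t)\big\}\ge\sigma\big(d_+(b,t)+d_-(a,t)\big)-C(b-a).
\]
The claim follows from \eqref{EI} as $a,b\to s$.

\smallskip
{\it Step} 3. We claim that $P(E_t^s)\ge\Xi$. By Proposition \ref{crit}, $u_b^\e(\cdot,t)$ and $u_a^\e(\cdot,t)$ are recovery sequences for $E_t^b$ and $E_t^a$, and $E_t^b\subset E_t^s\subset E_t^a$. Let $q^\e$ be a recovery sequence for $E_t^s$. Applying Lemma \ref{lattice} twice, we see that
\[
y^\e:=\big(q^\e\vee u_b^\e(\cdot,t)\big)\wedge u_a^\e(\cdot,t)
\]
is also a recovery sequence for $E_t^s$. Now \eqref{c0}, for the pair $u_b^\e\le u_a^\e$ and $c=s$, gives
\[
P(E_t^s)\ge P(E_0^s)-d_-(b,t)-d_+(a,t)-C(b-a).
\]
The claim follows as $a,b\to s$.

\smallskip
The three steps show that $\mu_t^\e(M)\to\sigma P(E_t^s)$. Every limit of $\mu_t^\e$ is at least $\sigma\omega_t$, so \eqref{conv} holds. The last assertion of $(a)$ follows from Lemma \ref{BV}. \hfill$\square$

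\medskip
For mean convex data, translation in time provides the family. In particular we recover the equality of \cite{MS}, on manifolds and without using the regularity theory of \cite{W00}.

\begin{corollary}\label{mc}
Assume $(H_0)$ and $(H_1)$, and let $\pa E_0$ be strictly mean convex. Then the conclusions of Theorem \ref{main}$(a)$ and $(b)$ hold.
\end{corollary}
\begin{Proof}
For small $s>0$, the sets $E_s$ of the smooth flow form a family as in $(H_2)$. By Proposition \ref{nodrop}, some $E_s$ is lossless. The flow is classical on $[0,s]$, so $E_0$ is lossless too, and Proposition \ref{crit} applies.
\end{Proof}

\begin{remark}\label{last}
{\rm The set $S$ cannot be taken empty. Suppose that $\mathcal V(\widehat E_t^s\setminus E_t^s)>0$, which happens for some smooth surfaces in $\re^3$ \cite{IW}. Take recovery sequences for $E_0^{s+\delta}$ and for $E_0^{s-\delta}$, and let $\delta=\delta(\e)\to0$ slowly. Both choices satisfy $(H_1)$ for $E_0^s$. By Lemma \ref{incl}, their limit phases at time $t$ are $E_t^s$ and $\widehat E_t^s$, which differ.

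Three questions remain open. We have not shown that $S$ contains only fattening levels. We have not shown that $S'$ can be taken countable. Finally, the bound $N-1$ in $(c)$ exceeds by one the sharp bound known for mean convex flows \cite{W00}.}
\end{remark}

\end{document}
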